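\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Orbital stability of receding gaseous stars]
{A sharp threshold for orbital stability\\ of receding gaseous stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the threshold for orbital stability of $N$ widely separated
Lane--Emden stars that move apart. The model is the gravitational
Euler--Poisson system with adiabatic exponent $\gamma>4/3$, in the class of
finite-energy weak solutions. The stars are stable for all positive times if,
for every pair, the squared relative speed exceeds the difference of the
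squared escape speeds. The proof rests on a monotonicity formula whose cut-off
functions are selected by the solution through a maximization problem. If one
of these inequalities is strictly reversed, we prove instability by
constructing energy-conserving weak solutions in which a fixed amount of mass
passes from one star to another, however far apart they start.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the orbital stability of several gaseous stars
in relative motion. The gas obeys the Euler--Poisson system
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho^\gamma=-\rho\nabla\Phi_\rho,
\qquad \Phi_\rho=-|x|^{-1}*\rho,
\end{aligned}
\right.
\end{equation}
where $x\in\R^3$, $\rho\ge0$ is the density and $u$ is the velocity. We assume
throughout that $\gamma>4/3$.

For each mass $M>0$, system \eqref{EP} has a radial equilibrium supported in a
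ball of radius $R(M)$, the Lane--Emden star \cite{Ch}. It minimizes the energy
at fixed mass \cite{AB,LY}. Rein \cite{Re} deduced from this that the star is
orbitally stable for as long as a solution exists. Luo and Smoller \cite{LS}
treated white dwarfs and rotating stars. For general pressure laws, Lin and
Zeng \cite{LZ} found the sharp criterion for linear stability, and Lin, Wang
and Zhu \cite{LWZ} showed that it also gives conditional nonlinear stability.
Nonlinear instability on the unstable branches is studied in \cite{Ja,LW}, and
global radial weak solutions are constructed in \cite{CHLWW}. All of these
works concern one star.

Much less is known about several stars. McCann \cite{Mc} constructed rotating
binaries as local energy minimizers, and Miao and Shahshahani \cite{MS} studied
the tidal energy in an encounter of two incompressible bodies. Parmeshwar
\cite{Pa} obtained global solutions with $N$ bodies moving apart. His bodies
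have small density and expand linearly in time, so they do not remain near
equilibria. For the related gravitational Hartree equation, Krieger, Martel and
Rapha\"el \cite{KMR} constructed two-soliton solutions, and Wu \cite{Wu}
recently proved finite-time stability along elliptic orbits.

The closest stability theorem is that of Martel, Merle and Tsai \cite{MMT2} on
sums of solitary waves of nonlinear Schr\"odinger equations. It requires large
relative speeds and a local nonlinearity that is flat at zero. Gravity is
nonlocal, and it binds arbitrarily small masses, which is what flatness rules
out. To our knowledge, the following question has remained open: is a system
of distant, individually stable stars that move apart itself stable for all
time?

The energy of \eqref{EP} is
\[
E[\rho,u]=\frac12\int\rho|u|^2\,dx+H[\rho],\qquad
H[\rho]=\frac1{\gamma-1}\int\rho^\gamma\,dx-\frac12D(\rho,\rho),
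\]
where $D(f,g)=\iint f(x)g(y)|x-y|^{-1}\,dx\,dy$. Fix $N\ge2$ masses $M_k>0$.
Let $\bar\rho_k$ be the corresponding Lane--Emden densities, and put
\[
R_k=R(M_k),\qquad \phi_k=M_k/R_k.
\]
Thus $\sqrt{2\phi_k}$ is the escape speed from the surface of the $k$th star.
Fix also $z_k,v_k\in\R^3$ such that
\begin{equation}\label{nocoll}
v_j\ne v_k,\qquad z_j+tv_j\ne z_k+tv_k\qquad\text{for all }j\ne k,\ t\ge0.
\end{equation}
The reference trajectories are $X_k(t)=Lz_k+tv_k$, where $L$ is large. We
measure the distance to the stars placed at $y=(y_1,\dots,y_N)$ by
\[
d(\rho,u;y)=\Big\|\rho-\sum_k\bar\rho_k(\cdot-y_k)\Big\|_{L^1\cap L^\gamma}
+\Big\|\sqrt\rho\,u-\sum_kv_k\sqrt{\bar\rho_k(\cdot-y_k)}\Big\|_{L^2}.
\]
A finite-energy weak solution is a distributional solution whose energy never
exceeds its initial value; the precise definition is in Section 2. Our first
result gives stability.

\begin{theorem}\label{thm1}
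Assume \eqref{nocoll} and
\begin{equation}\label{fast}
|v_j-v_k|^2>2|\phi_j-\phi_k|\qquad\text{for all }j\ne k.
\end{equation}
For every $\sigma>0$ there are $\eps_0,L_0>0$ with the following property. Let
$L\ge L_0$, and let $(\rho,u)$ be a finite-energy weak solution of \eqref{EP}
on $[0,T)$, $T\le\infty$, with $d(\rho(0),u(0);Lz)\le\eps_0$. Then there are
points $y_k(t)$ such that, for all $t\in[0,T)$,
\[
d(\rho(t),u(t);y(t))\le\sigma,\qquad |y_k(t)-X_k(t)|\le\sigma(L+t).
\]
If $T=\infty$, each asymptotic velocity $\lim_{t\to\infty}y_k(t)/t$ exists.
\end{theorem}

In particular, stars of equal mass are stable for arbitrary distinct
velocities.

Following \cite{MMT1,MMT2}, we combine the energy with an almost monotone sum
of localized masses and momenta. The obstacle is that a cut-off function of
width $t$ may pass through a small self-gravitating cloud. The direct bound on
the resulting error is of order $1/t$, which is not integrable. We therefore
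let the solution choose the cut-offs. We integrate the density against a family
of functions convex in $(t,x)$, subtract a quadratic penalty, and maximize over
the family. Maximality forces the mass within distance $r\ge1$ of the
interfaces to be $O(r/t)$. The pressure then absorbs the short-range part of
gravity, and the remaining error is $O(t^{-5/3})$. The use of a maximum to keep
a convex weight from splitting clusters goes back to Graf \cite{Gr} in $N$-body
scattering; see also \cite{De} for asymptotic velocities. The underlying
positivity of the mass--momentum tensor is also the basis of Serre's estimates
\cite{Se}.

\begin{remark}
Like the results for one star in \cite{Re,LS,LWZ}, Theorem \ref{thm1} applies to
every solution for as long as it exists, and it does not assert existence. No
symmetry, uniqueness or regularity beyond finite energy is used.
\end{remark}

The second result shows that the speed condition is sharp.

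\begin{theorem}\label{thm2}
Assume \eqref{nocoll}, and suppose that $|v_j-v_k|^2<2|\phi_j-\phi_k|$ for some
pair $j,k$. Then there is $\sigma_*>0$ with the following property. For every
$\eps_0>0$ and every sufficiently large $L$, there are a compactly supported
finite-energy weak solution on a bounded interval $[0,T)$ and a time $t_*<T$
such that
\[
d(\rho(0),u(0);Lz)\le\eps_0,\qquad
\inf_{y\in\R^{3N}}d(\rho(t_*),u(t_*);y)\ge\sigma_*.
\]
The energy of this solution equals its initial value for almost every $t$.
\end{theorem}

The threshold comes from an energy balance. Lifting a mass $\delta$ off the
lighter star $j$ and giving it the velocity of the heavier star $k$ costs
$\delta(\phi_j+|v_j-v_k|^2/2)$, while its accretion releases $\delta\phi_k$.
Below the threshold, each transfer therefore pays for the next. The difficulty
is to carry out the transfer with no other loss of order $\delta$. We do this
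with an explicit subsolution made of finitely many balls in affine motion
(compare \cite{Si}), and then apply convex integration \cite{DS} in the form
given by Chen, Vasseur and Yu \cite{CVY}.

\begin{remark}
A single star is stable in the same class of solutions, so the instability
needs at least two stars. We do not claim that the solutions in Theorem
\ref{thm2} satisfy a local energy inequality. We leave open whether such an
inequality, or smoothness, restores stability below the threshold, and also the
borderline case of equality.
\end{remark}

Section 2 defines the class of solutions and records the known results that we
use. Theorem \ref{thm1} is proved in Section 3, and Theorem \ref{thm2} in
Section 4.

\section{Preliminaries}

A \emph{finite-energy weak solution} on $[0,T)$ is a pair $(\rho,u)$ with
$\rho\ge0$, defined at every time, that has the following three properties.
First, $(1+|x|)\rho+\rho|u|^2+\rho^\gamma$ is bounded in $L^1(\R^3)$ on compact
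time intervals. Second, $E[\rho(t),u(t)]\le E[\rho(0),u(0)]$ for all $t$.
Third, for smooth compactly supported $a(t,x)$ and $\psi(t,x)$, the integrals
$\int a\rho$ and $\int\psi\cdot\rho u$ are absolutely continuous in $t$, and
\begin{align}
\frac d{dt}\int a\rho&=\int\rho(\partial_t+u\cdot\nabla)a,\label{w1}\\
\frac d{dt}\int\psi\cdot\rho u
&=\int\rho u\cdot(\partial_t+u\cdot\nabla)\psi+\int\rho^\gamma\dv\psi
-\Gamma[\psi].\label{w2}
\end{align}
Here
\[
\Gamma[\psi]=\frac12\iint\frac{(\psi(x)-\psi(y))\cdot(x-y)}{|x-y|^3}
\rho(x)\rho(y)\,dx\,dy
\]
is the symmetrized form of $\int\rho\nabla\Phi_\rho\cdot\psi$, which makes
sense whenever $D(\rho,\rho)<\infty$.

By truncation and mollification, \eqref{w1} holds for all Lipschitz $a$, and
\eqref{w2} holds for all bounded $C^1$ fields with bounded derivatives. In
particular, the total mass $\mathcal M$ is constant. By \eqref{w1} and the
$L^\gamma$ bound, the mass in a continuously varying ball is continuous in
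time. No constant below depends on the first moment of $\rho$.

Set
\[
q=\frac{5\gamma-6}{3\gamma-4}>\frac53.
\]

\begin{lemma}\label{HLS}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for all functions
$\rho,\omega\ge0$,
\[
D(\omega^{1/2}\rho,\omega^{1/2}\rho)\le\epsilon\int\omega\rho^\gamma
+C_\epsilon\Big(\int\omega^{1/q}\rho\Big)^q.
\]
\end{lemma}

\begin{proof}
By the Hardy--Littlewood--Sobolev and H\"older inequalities, the left side is
at most
\[
C\|\omega^{1/2}\rho\|_{L^{6/5}}^2\le
C\Big(\int\omega^{1/q}\rho\Big)^{\frac{5\gamma-6}{3\gamma-3}}
\Big(\int\omega\rho^\gamma\Big)^{\frac1{3\gamma-3}}.
\]
Since $3\gamma-3>1$, Young's inequality gives the result.
\end{proof}

Taking $\omega=1$, we see that upper bounds on the mass and the energy control
$\int(\rho|u|^2+\rho^\gamma)$ and $D(\rho,\rho)$. Note also that
$\int\rho^\gamma$ and $D(\rho,\rho)$ are Lipschitz on bounded subsets of
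$L^1\cap L^\gamma$.

We next recall the variational description of one star. Let
\[
e(M)=\inf\Big\{H[\rho]:\ 0\le\rho\in L^1\cap L^\gamma,\ \int\rho=M\Big\}.
\]

\begin{lemma}[\cite{AB,LY,Re}]\label{LE}
Up to translation, the unique minimizer for $e(M)$ is $M\chi_{R(M)}$, where
$\chi_s=s^{-3}\chi(\cdot/s)$. The profile $\chi$ is continuous, radial and
nonincreasing, has mass one, and is positive exactly on the open unit ball. For
a constant $c_0>0$,
\begin{equation}\label{hydro}
-\chi\nabla\Phi_\chi=c_0\nabla\chi^\gamma,\qquad
c_0M^{2-\gamma}R(M)^{3\gamma-4}=1.
\end{equation}
Moreover, $e(M)=e(1)M^q<0$ and $e'(M)=-\phi(M)$, where $\phi(M)=M/R(M)$. If
$\rho_n\ge0$, $\int\rho_n\to M$ and $H[\rho_n]\to e(M)$, then suitable
translates of $\rho_n$ converge to $M\chi_{R(M)}$ in $L^1\cap L^\gamma$.
\end{lemma}

The power laws follow by scaling, and $-\phi(M)$ is the Lagrange multiplier of
the mass constraint. The compactness theorem in \cite{Re}, applied after
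normalizing the masses, gives weak convergence in $L^\gamma$ and convergence of
$D(\rho_n,\rho_n)$. Hence the $L^\gamma$ norms converge, so the convergence is
strong in $L^\gamma$, and then in $L^1$ by Scheff\'e's lemma. Stationarity
under dilations shows that minimizers satisfy
\begin{equation}\label{virial}
6\int\rho^\gamma=D(\rho,\rho).
\end{equation}

The following convex integration result is used only in Section 4.

\begin{lemma}[{\cite[Lemma 3.1]{CVY}}]\label{CI}
Let $\mathcal C\subset(0,\infty)\times\R^3$ be an open cube. On its closure, let
$\rho>0$, a vector field $V$ and a positive definite symmetric matrix field
$\mathcal R$ be continuous. Then there are bounded fields $\tilde V,\tilde U$,
vanishing outside $\mathcal C$, with $\tilde U$ symmetric and trace-free, such
that
\[
\dv\tilde V=0,\qquad \partial_t\tilde V+\dv\tilde U=0
\]
in distributions on the whole space, and
\[
\frac{(V+\tilde V)\otimes(V+\tilde V)}\rho
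=\frac{V\otimes V}\rho+\mathcal R+\tilde U\qquad\text{a.e.\ in }\mathcal C.
\]
\end{lemma}

\section{Stability of rapidly receding stars}

This section contains the proof of Theorem \ref{thm1}. Throughout it,
$(\rho,u)$ is a finite-energy weak solution of mass
$\mathcal M\le\mathcal M_0:=1+\sum_kM_k$. For $\beta\in\R^N$ and a nonnegative
partition of unity $\theta=(\theta_1,\dots,\theta_N)$, we write
\[
Q_\beta[\theta](t)=\sum_k\int\theta_k\,\rho
\Big(v_k\cdot u-\frac{|v_k|^2}2-\beta_k\Big)dx.
\]

\subsection{Almost monotonicity}

In this subsection we use only that the $v_k$ are distinct. The solution need
not be close to a sum of stars. Fix $\beta\in\R^N$ and $\Lambda\ge1$. For
$b\in\R^N$ and $t\ge2$, define
\[
\ell_k=v_k\cdot x-\Big(\frac{|v_k|^2}2+\beta_k-b_k\Big)t,\qquad
a=\log\sum_ke^{\ell_k},\qquad \theta_k=e^{\ell_k-a},
\]
and
\[
g(t,b)=\int a\rho\,dx-\frac{\Lambda t}2|b|^2,\qquad G(t)=\max_bg(t,b).
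\]
The maximum is attained, because
\begin{equation}\label{gbound}
g(t,b)\le g(t,0)+t\big(\mathcal M|b|-\Lambda|b|^2/2\big).
\end{equation}
For each $t$, choose any maximizer $b(t)$, and let $\theta(t)$ be the
corresponding partition. Put $p_k(t)=\int\theta_k(t)\rho(t)$. The first-order
condition reads $b(t)=p(t)/\Lambda$. Hence $|b(t)|\le\mathcal M_0/\Lambda$, and
\eqref{w1} gives
\begin{equation}\label{gt}
\mathcal Q(t):=(\partial_tg)(t,b(t))
=Q_\beta[\theta(t)](t)+\frac{|p(t)|^2}{2\Lambda}.
\end{equation}

\begin{prop}\label{mono}
There is $C_\Lambda$, depending only on $\Lambda$, $\gamma$, $\mathcal M_0$ and
the $v_k$, such that $G(t)-C_\Lambda t^{1/3}$ is convex on $[2,T)$ and
\[
\mathcal Q(t)\ge\mathcal Q(t_1)-C_\Lambda t_1^{-2/3}
\qquad\text{for }2\le t_1\le t<T.
\]
\end{prop}

The proof needs two lemmas. Let $v_*=\max_{j,k}|v_j-v_k|$ and
\[
f_k=\log\frac{\theta_k}{1-\theta_k},\qquad
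\omega_k=\theta_k(1-\theta_k)=\frac1{4\cosh^2(f_k/2)},\qquad
J_k(t,b)=\int\frac{\rho\,dx}{1+|f_k|}.
\]
The vector $\nabla f_k$ is $v_k$ minus a convex combination of the other
velocities. Therefore $|\nabla f_k|\le v_*$ and $|\nabla\log\omega_k|\le v_*$.
For fixed $b$, the function $J_k$ is continuous in $t$ by \eqref{w1}.

The first lemma says that a maximizer puts the interfaces where there is little
mass.

\begin{lemma}\label{thin}
For $2\le t<T$, we have $J_k(t,b(t))\le C\Lambda t^{-1}\log t$.
\end{lemma}

\begin{proof}
Changing $b_k$ by $\pm h/t$ changes $a$ by
$\log(1-\theta_k+\theta_ke^{\pm h})$. Neither change increases $g$ at $b=b(t)$.
Adding the two inequalities, we obtain
\[
\int\log\Big(1+\frac{\sinh^2(h/2)}{\cosh^2(f_k/2)}\Big)\rho\,dx
\le\frac{\Lambda h^2}t.
\]
Take $h=4r$ with $r\ge1$. Since
$\sinh(2r)/\cosh(r/2)=4\sinh(r/2)\cosh r\ge e^r$, the logarithm is at least
$2r$ where $|f_k|\le r$. Thus
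\[
\int_{\{|f_k|\le r\}}\rho\,dx\le\frac{8\Lambda r}t.
\]
We sum over dyadic $r$ between $1$ and $2t$. The set $\{|f_k|>t\}$ contributes
at most $\mathcal M_0/t$ to $J_k$, and the lemma follows.
\end{proof}

\begin{lemma}\label{second}
For fixed $b$, the function $\partial_tg(\cdot,b)$ is locally absolutely
continuous, and
\[
\partial_t^2g\ge-C\sum_k\big(J_k^q+J_k^2\big)\qquad\text{for a.e.\ }t.
\]
\end{lemma}

\begin{proof}
Apply \eqref{w1} to $a$ and to $\partial_ta$, and \eqref{w2} to $\nabla a$. This
gives
\[
\partial_t^2g=\int\rho\,\nabla_{t,x}^2a\big[(1,u),(1,u)\big]
+\int\rho^\gamma\Delta a-\Gamma[\nabla a].
\]
The first term is nonnegative, since $a$ is convex in $(t,x)$. Moreover,
\begin{equation}\label{lap}
\nabla a=\sum_k\theta_kv_k,\qquad
\Delta a=\frac12\sum_{j,k}\theta_j\theta_k|v_j-v_k|^2\ge c\sum_k\omega_k.
\end{equation}
It remains to estimate, for each $k$,
\begin{equation}\label{force}
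\iint\frac{|\theta_k(x)-\theta_k(y)|}{|x-y|^2}\rho(x)\rho(y)\,dx\,dy.
\end{equation}

For $|x-y|\le1$, the gradient bounds on $f_k$ and $\log\omega_k$ give
\[
|\theta_k(x)-\theta_k(y)|\le C|x-y|\,\omega_k(x)^{1/2}\omega_k(y)^{1/2}.
\]
Also $\omega_k^{1/q}\le C/(1+|f_k|)$. By Lemma \ref{HLS}, this region
contributes at most $\epsilon\int\omega_k\rho^\gamma+C_\epsilon J_k^q$ to
\eqref{force}. For small $\epsilon$, the first of these terms is absorbed by
the pressure, thanks to \eqref{lap}.

For $|x-y|>1$, let $I$ be the interval with endpoints $f_k(x)$ and $f_k(y)$.
Then
\[
|\theta_k(x)-\theta_k(y)|=\int_I\frac{dr}{4\cosh^2(r/2)}.
\]
If $r\in I$, both $1+|f_k(x)|$ and $1+|f_k(y)|$ are at most
$(1+v_*)(1+|r|)|x-y|$. Consequently,
\[
\frac{|\theta_k(x)-\theta_k(y)|}{|x-y|^2}\le
\frac{(1+v_*)^2}{(1+|f_k(x)|)(1+|f_k(y)|)}
\int_\R\frac{(1+|r|)^2\,dr}{4\cosh^2(r/2)}.
\]
This region therefore contributes at most $CJ_k^2$.
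\end{proof}

\begin{proof}[Proof of Proposition \ref{mono}]
The function $G$ is continuous, because $g$ is continuous and the maximizers are
bounded. Let $h(t)=-C_\Lambda t^{1/3}$, so that
$h''=\frac29C_\Lambda t^{-5/3}$. Since $q>5/3$, Lemmas \ref{thin} and
\ref{second} and the continuity of $J_k$ allow us to fix $C_\Lambda$ so that
the following holds: for every $t_0$, the function $g(\cdot,b(t_0))+h$ is
strictly convex near $t_0$.

This function touches $G+h$ from below at $t_0$. Hence $G+h$ minus an affine
function cannot have an interior local maximum, and $G+h$ is convex. For the
same reason, $\mathcal Q(t_0)+h'(t_0)$ is a subgradient of $G+h$ at $t_0$. Thus
$\mathcal Q+h'$ is nondecreasing, which gives the stated inequality.
\end{proof}

\subsection{A localized energy estimate}

From now on we assume \eqref{nocoll} and \eqref{fast}. Write $\tau=L+t$ and
$B_k(r)=B(X_k(t),r)$. Choose $\lambda>0$ with
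\begin{equation}\label{gap}
8\lambda\le\min_k\phi_k,\qquad
8\lambda\le\tfrac12|v_j-v_k|^2-|\phi_j-\phi_k|\quad(j\ne k).
\end{equation}
By \eqref{nocoll}, we can fix $\eta>0$, independent of $L$, such that
$4\eta v_*\le\lambda$ and the balls $B_k(3\eta\tau)$ are disjoint for all
$t\ge0$. Let $\mathcal B$ be the set of the $2^N$ vectors with
$\beta_k=\phi_k\pm\lambda$. The reference values of $E$ and $Q_\beta$ are
\[
E_*=\sum_k\Big(\frac{M_k|v_k|^2}2+e(M_k)\Big),\qquad
Q_\beta^*=\sum_kM_k\Big(\frac{|v_k|^2}2-\beta_k\Big).
\]

We first split the density at a fixed time. For $r\in[\eta\tau,2\eta\tau]$, put
$\rho_k=\rho\mathbf 1_{B_k(r)}$ for $1\le k\le N$, and
$\rho_0=\rho-\sum_{k\ge1}\rho_k$. The set of $r$ for which two given points
$x,y$ lie in different pieces has measure at most $N|x-y|$. By averaging, we
can choose $r=r(t)$ so that
\begin{equation}\label{cut}
\sum_{0\le j\ne k\le N}D(\rho_j,\rho_k)\le\frac{N\mathcal M_0^2}{\eta\tau}.
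\end{equation}
With $\mu_k=\int\rho_k$, define
\begin{align*}
Y(t)={}&\sum_{k=1}^N\Big(\frac12\int\rho_k|u-v_k|^2
+\big(H[\rho_k]-e(\mu_k)\big)+|\mu_k-M_k|\Big)\\
&+\int\big(\rho_0+\rho_0|u|^2+\rho_0^\gamma\big).
\end{align*}
All the terms are nonnegative. We call a partition $\theta$ \emph{adapted} at
time $t$ if $\theta_k\ge1-1/\tau$ on $B_k(2\eta\tau)$ for every $k$.

\begin{lemma}\label{coer}
There are $\alpha\in(0,1)$ and $C_0>0$ such that the following holds for
$L\ge2$. Suppose that $\mathcal M\le\sum_kM_k+\alpha$, that
$E[\rho(t),u(t)]\le E_*+1$, and that
\begin{equation}\label{boot}
\int_{B_k(\eta\tau)}\rho(t)\,dx\ge M_k-\alpha\qquad(1\le k\le N).
\end{equation}
Then there is $\beta\in\mathcal B$, depending on $t$, such that every adapted
$\theta$ satisfies
\begin{equation}\label{coer1}
Y(t)\le C_0\big(E[\rho(t),u(t)]-E_*+Q_\beta^*-Q_\beta[\theta](t)\big)
+\frac C\tau.
\end{equation}
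Furthermore, for all $\beta\in\mathcal B$ and all adapted $\theta,\theta'$,
\begin{equation}\label{compare}
\big|Q_\beta[\theta]-Q_\beta[\theta']\big|
+\sum_k\Big|\int\theta_k\rho-M_k\Big|\le C\Big(Y(t)+\frac1\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
Completing the square gives
\[
E-Q_\beta[\theta]=\sum_k\int\theta_k\rho
\Big(\frac{|u-v_k|^2}2+\beta_k\Big)+H[\rho].
\]
For $\beta\in\mathcal B$, each expression in parentheses is at least
$c(1+|u|^2)$. The pieces $\rho_k$ have disjoint supports, and $\theta$ is
adapted. Hence \eqref{cut} yields
\begin{align*}
E-Q_\beta[\theta]\ge{}&\sum_{k=1}^N
\Big(\frac12\int\rho_k|u-v_k|^2+H[\rho_k]+\beta_k\mu_k\Big)\\
&+c\int\rho_0(1+|u|^2)+H[\rho_0]-\frac C\tau.
\end{align*}
The hypotheses imply $\mu_0+\sum_k|\mu_k-M_k|\le C\alpha$. Lemma \ref{HLS} gives
$H[\rho_0]\ge c\int\rho_0^\gamma-C\mu_0^q$. Since $q>1$, the term $C\mu_0^q$ is
absorbed by $c\int\rho_0$ when $\alpha$ is small.

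Now choose $\beta_k-\phi_k$ to have the sign of $\mu_k-M_k$. Since
$e'(M_k)=-\phi_k$, for small $\alpha$ we have
\[
e(\mu_k)-e(M_k)+\beta_k(\mu_k-M_k)
\ge\lambda|\mu_k-M_k|-C|\mu_k-M_k|^2\ge\frac\lambda2|\mu_k-M_k|.
\]
Subtracting $E_*-Q_\beta^*=\sum_k(e(M_k)+\beta_kM_k)$ proves \eqref{coer1}.

Finally, on the support of $\rho_j$, $j\ge1$, an adapted partition satisfies
$|\theta_k-\delta_{jk}|\le1/\tau$. The contribution of $\rho_0$ to each integral
in \eqref{compare} is at most $CY$. This proves \eqref{compare}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm1}}

We may assume that $\sigma$ is small. Put $\eps_1=\eps_0+L^{-2/3}$. The
constants below do not depend on $\eps_0$, $L$ or $T$.

Take a smooth function $0\le\zeta_*\le1$ that equals one on $B(0,2)$ and
vanishes outside $B(0,3)$. Define an adapted partition $\zeta$ by
\[
\zeta_k=\zeta_*\Big(\frac{x-X_k(t)}{\eta\tau}\Big)\quad(k\ge2),\qquad
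\zeta_1=1-\sum_{k\ge2}\zeta_k,
\]
and let $Z(t)=\max_{\beta\in\mathcal B}|Q_\beta[\zeta](t)-Q_\beta^*|$. The
inequality $|\sqrt f-\sqrt g|\sqrt g\le|f-g|$ shows that the initial momentum is
within $C\eps_0$ of $\sum_kv_k\bar\rho_k(\cdot-Lz_k)$ in $L^1$. The initial
interaction energy of the stars is $O(1/L)$. Therefore
\begin{equation}\label{init}
E[\rho(t),u(t)]\le E[\rho(0),u(0)]\le E_*+C\eps_1,\qquad Z(0)\le C\eps_1.
\end{equation}
For small $\eps_1$, the inequalities \eqref{boot} are strict at $t=0$. In Steps
1--3 we work on an interval $[0,t^*]\subset[0,T)$ on which they hold.

\smallskip
\emph{Step 1. Times of order $L$.} The first derivatives of $\zeta_k$ are
$O(1/\tau)$ and vanish on every $B_j(2\eta\tau)$. By \eqref{cut} and Lemma
\ref{HLS},
\[
\Big|\Gamma\Big[\sum_k\zeta_kv_k\Big]\Big|
\le\frac C\tau\Big(D(\rho_0,\rho_0)+\frac1\tau\Big)
\le\frac C\tau\Big(Y+\frac1\tau\Big).
\]
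The other terms in $\frac d{dt}Q_\beta[\zeta]$ involve only $\rho_0$ and are at
most $CY/\tau$. By \eqref{coer1} and \eqref{init}, $Y\le C(\eps_1+Z)$. Hence
$|Z'|\le C(\eps_1+Z)/\tau$ almost everywhere.

Fix $T_0\ge1$ with $v_*\max_k|z_k|\le\lambda T_0$, and set $t_1=T_0L$.
Gronwall's inequality gives
\begin{equation}\label{early}
Y(t)+Z(t)\le C\eps_1\qquad\text{for }t\le\min(t_1,t^*).
\end{equation}

\smallskip
\emph{Step 2. Later times.} Let $\Lambda\ge\max(1,\mathcal M_0/\lambda)$, so
that $|b(t)|\le\lambda$. We first check that, for every $\beta\in\mathcal B$,
the partition $\theta(t)$ of Section 3.1 is adapted when $t\ge t_1$. For
$x\in B_k(2\eta\tau)$ we have
\[
v_*|x-tv_k|\le v_*(L|z_k|+4\eta t)\le2\lambda t.
\]
Thus, for $j\ne k$, \eqref{gap} gives
\[
\ell_k-\ell_j=\Big(\frac{|v_k-v_j|^2}2-\beta_k+\beta_j+b_k-b_j\Big)t
+(v_k-v_j)\cdot(x-tv_k)\ge2\lambda t.
\]
Hence $1-\theta_k\le Ne^{-2\lambda t}\le1/\tau$ on this ball if $L$ is large.

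Fix $t\in[t_1,t^*]$, and take the vector $\beta$ that Lemma \ref{coer} provides
at this time. Apply Proposition \ref{mono} with this $\beta$ on $[t_1,t]$. By
\eqref{compare} and \eqref{early},
\[
\big|Q_\beta[\theta(t_1)](t_1)-Q_\beta^*\big|\le C\eps_1,\qquad
\big||p(t)|^2-|p(t_1)|^2\big|\le C(Y(t)+\eps_1),
\]
with $C$ independent of $\Lambda$. In view of \eqref{gt}, it follows that
\[
Q_\beta^*-Q_\beta[\theta(t)](t)\le\frac C\Lambda Y(t)+(C+C_\Lambda)\eps_1.
\]
Insert this in \eqref{coer1}, and fix $\Lambda$ so large that
$C_0C/\Lambda\le1/2$. Together with \eqref{early}, this proves
\begin{equation}\label{Ysmall}
Y(t)\le C\eps_1\qquad\text{on }[0,t^*].
\end{equation}

\smallskip
\emph{Step 3. Positions.} By \eqref{Ysmall}, the mass in $B_k(3\eta\tau)$ is
$M_k+O(\eps_1)$. Let $I_k(t)=\int(3\eta\tau-|x-X_k|)_+\rho\,dx$. From
\eqref{w1} and the Cauchy--Schwarz inequality,
\[
I_k'\ge\int_{B_k(3\eta\tau)}\rho\,(3\eta-|u-v_k|)\ge3\eta M_k-C\sqrt{\eps_1}.
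\]
Also $I_k(0)\ge L(3\eta M_k-C\eps_1)$. Integrating in time, we find
\begin{equation}\label{moment}
\int_{B_k(3\eta\tau)}|x-X_k|\,\rho\,dx\le C\sqrt{\eps_1}\,\tau.
\end{equation}
The mass in $B_k(\eta\tau)$ is therefore at least $M_k-C\sqrt{\eps_1}$, which
exceeds $M_k-\alpha/2$ for small $\eps_1$. This improves \eqref{boot}. By
continuity, \eqref{boot}, \eqref{Ysmall} and \eqref{moment} hold on all of
$[0,T)$.

By \eqref{Ysmall} and Lemma \ref{LE}, there are points $y_k(t)$ such that
$\rho_k-\bar\rho_k(\cdot-y_k)$ tends to zero in $L^1\cap L^\gamma$ as
$\eps_1\to0$, uniformly in $t$ and in the solution. The terms $\rho_0$,
$\sqrt{\rho_0}\,u$ and $\sqrt{\rho_k}(u-v_k)$ are controlled by $Y$, and
$\|\sqrt f-\sqrt g\|_{L^2}^2\le\|f-g\|_{L^1}$. Hence
$d(\rho,u;y)\le\sigma$ for small $\eps_1$. Since $\rho_k$ has mass at least
$M_k/2$ in $B(y_k,R_k)$, estimate \eqref{moment} gives
\[
|y_k-X_k|\le R_k+C\sqrt{\eps_1}\,\tau\le\sigma\tau.
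\]

\smallskip
\emph{Step 4. Asymptotic velocities.} Let $T=\infty$. For a unit vector $n$ and
$r\in\R$, put
\[
W_t(r)=\int\Big(\frac{n\cdot x}t-r\Big)_+\rho(t,x)\,dx.
\]
Apply Proposition \ref{mono} with the two velocities $n,0$, with
$\beta=(r-\frac12,0)$, and with any $\Lambda\ge1$. The convex function
$G-C_\Lambda t^{1/3}$ has bounded slopes by \eqref{gt}, so $G(t)/t$ converges.
By \eqref{gbound},
\[
\Big|\frac{G(t)}t-W_t(r)\Big|
\le\frac{\mathcal M\log2}t+\frac{\mathcal M^2}{2\Lambda}.
\]
Since $\Lambda$ is arbitrary, $W_t(r)$ converges as $t\to\infty$. The functions
$W_t$ are uniformly Lipschitz, and $W_t''$ is the image of $\rho(t)\,dx$ under
$x\mapsto n\cdot x/t$. These image measures therefore converge vaguely to a
measure of mass at most $\mathcal M$.

Choose $n$ so that the numbers $n\cdot v_k$ are distinct. Every limit point of
$n\cdot y_k(t)/t$ lies within $\sigma$ of $n\cdot v_k$, and it is an atom of the
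limit measure of mass at least $M_k-\sigma$. If one star had two limit points,
then for small $\sigma$ the total mass would be at least
\[
\sum_jM_j+\min_jM_j-(N+1)\sigma>\mathcal M,
\]
which is impossible. Applying this to three fixed linearly independent
directions $n$ completes the proof. \qed

\section{Instability of slowly receding stars}

We now prove Theorem \ref{thm2}. After relabeling, its hypothesis becomes
\begin{equation}\label{slow}
\tfrac12|v_1-v_2|^2+\phi_1-\phi_2<0.
\end{equation}

\subsection{Moving balls and their stresses}

A \emph{ball} has a constant mass $m_i$, a center $\xi_i(t)$ and a radius
$s_i(t)>0$. Its density and velocity are
\[
\rho_i=m_i\chi_{s_i}(x-\xi_i),\qquad
u_i=\xi_i'+\frac{s_i'}{s_i}(x-\xi_i).
\]
They satisfy the continuity equation, and
\[
\partial_t(\rho_iu_i)+\dv(\rho_iu_i\otimes u_i)
=\rho_i\Big(\xi_i''+\frac{s_i''}{s_i}(x-\xi_i)\Big).
\]
A \emph{configuration} on $[0,T]$ consists of finitely many consecutive closed
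time intervals, called stages, and a finite family of balls on each stage. We
require the centers and radii to be $C^2$ on each stage, and the fields
$\rho=\sum\rho_i$ and $V=\sum\rho_iu_i$ to be continuous on $[0,T]\times\R^3$.
The balls may overlap. A \emph{stress} for the configuration is a compactly
supported symmetric matrix field $S$, continuous on each stage, such that
\begin{equation}\label{stress}
\dv S=-\sum_i\rho_i\Big(\xi_i''+\frac{s_i''}{s_i}(x-\xi_i)\Big)
-\rho\nabla\Phi_\rho.
\end{equation}
With $\kappa=\int|x|^2\chi$, define on each stage
\begin{gather*}
\mathcal E(t)=\frac14\frac{d^2}{dt^2}\sum_im_i\big(|\xi_i|^2+\kappa s_i^2\big)
+\tilde H[\rho],\\
\tilde H[\rho]=H[\rho]+\frac14D(\rho,\rho)-\frac32\int\rho^\gamma.
\end{gather*}
By \eqref{virial}, $\tilde H=e(M)$ at the Lane--Emden star of mass $M$.

\begin{lemma}\label{realize}
Suppose that a configuration has constant $\mathcal E=E_0$, and a stress with
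$S>\rho^\gamma I$ on $\{\rho>0\}$ and $S=0$ elsewhere. Then there is $u$ such
that $(\rho,u)$ satisfies \eqref{w1} and \eqref{w2}, and $\dv(\rho u-V)=0$.
Moreover, $E[\rho(t),u(t)]\le E_0$ for every $t$, with equality for almost
every $t$.
\end{lemma}

\begin{proof}
On $\{\rho>0\}$, set
\[
\mathcal R=S-\rho^\gamma I+\sum_i\rho_i(u_i-V/\rho)\otimes(u_i-V/\rho),
\]
and put $\mathcal R=0$ elsewhere. Then $\rho_t+\dv V=0$ and
\[
V_t+\dv\Big(\frac{V\otimes V}\rho+\mathcal R\Big)+\nabla\rho^\gamma
=-\rho\nabla\Phi_\rho.
\]
Consider the open set where $\rho>0$ and $t$ is interior to a stage. Up to a null
set, it is a countable disjoint union of open cubes whose closures it contains.
Apply Lemma \ref{CI} in each cube, and let $\tilde V,\tilde U$ be the sums of
the resulting fields. Taking traces gives
\begin{equation}\label{trace}
|V+\tilde V|^2/\rho=|V|^2/\rho+\tr\mathcal R
=\sum_i\rho_i|u_i|^2+\tr S-3\rho^\gamma.
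\end{equation}
The fields are thus uniformly bounded, and the sums satisfy the same linear
equations. Hence $\rho u=V+\tilde V$ defines a distributional solution of
\eqref{EP}.

Testing \eqref{stress} against $x$ gives
\[
\int\tr S=\sum_im_i(\xi_i\cdot\xi_i''+\kappa s_is_i'')+\frac12D(\rho,\rho).
\]
Together with \eqref{trace}, this shows that $E=\mathcal E$ for almost every
$t$. By the momentum equation, $\rho u$ has a weakly continuous representative.
For this representative, $E\le E_0$ at every time, by lower semicontinuity of
the kinetic energy.
\end{proof}

We shall build $S$ term by term from the next lemma. Put
\[
\Theta(m,s)=c_0m^{2-\gamma}s^{3\gamma-4}=\big(s/R(m)\big)^{3\gamma-4},\qquad
\Pi(x)=\int_{|x|}^\infty r\chi(r)\,dr.
\]
The radial derivative $\Phi_\chi'(r)$ is comparable to $r$ on $[0,1]$. By
\eqref{hydro}, therefore,
\begin{equation}\label{Pi}
c\chi^\gamma\le\Pi\le C\chi^\gamma.
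\end{equation}

\begin{lemma}\label{blocks}
Each vector field below is the divergence of a continuous symmetric field $S$
with the stated property. The field $S$ vanishes outside the convex hull of the
balls involved.
\begin{enumerate}
\item[(i)] For $-\rho_i\nabla\Phi_{\rho_i}$, one can take
$S=\Theta(m_i,s_i)\rho_i^\gamma I$.
\item[(ii)] For $-\rho_i\nabla\Phi_{\rho_j}-\rho_j\nabla\Phi_{\rho_i}$, one can
take $S\ge0$.
\item[(iii)] For the same field, if $\xi_i=\xi_j$ and $s_i\ge s_j$ throughout
the stage, one can take $S\ge(m_j/m_i)\Theta(m_i,s_i)\rho_i^\gamma I$.
\item[(iv)] For $-\rho_i(s_i''/s_i)(x-\xi_i)$, one can take
$S=m_is_i''s_i^{-2}\,\Pi((x-\xi_i)/s_i)I$.
\item[(v)] Suppose that $s_i,s_j$ are constant, that
$m_i\xi_i''=-m_j\xi_j''=Fn$ with a constant $F\ge0$ and a fixed unit vector $n$,
and that $\xi_i-\xi_j=l(t)n$ with $l\ge0$. For
$-\rho_i\xi_i''-\rho_j\xi_j''$, one can take
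$S\ge-CF(\rho_i^\gamma+\rho_j^\gamma)I$, where $C$ depends only on $\gamma$ and
on the two masses and radii.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \eqref{hydro} rescaled, and (iv) follows from $\nabla\Pi=-x\chi$.

For (ii), we use the Irving--Kirkwood stress \cite{IK} of a pair force:
\[
S(x)=\int_{\mathbb S^2}n\otimes n\Big(\int_0^\infty\rho_i(x+rn)\,dr\Big)
\Big(\int_0^\infty\rho_j(x-r'n)\,dr'\Big)dn.
\]
Change variables to the two endpoints $x+rn$, $x-r'n$ and the ratio $r/(r+r')$.
This gives
\[
\int S:\nabla\psi=\iint\frac{(\psi(x)-\psi(y))\cdot(x-y)}{|x-y|^3}
\rho_i(x)\rho_j(y)\,dx\,dy,
\]
which is the required identity.

For (iii), take $S=PI$ with
\[
P(x)=\int_{|x-\xi_i|}^\infty
\big(\rho_i\Phi_{\rho_j}'+\rho_j\Phi_{\rho_i}'\big)\,dr.
\]
Both terms are nonnegative. Since $s_j\le s_i$, Newton's theorem gives
$\Phi_{\rho_j}'/m_j\ge\Phi_{\rho_i}'/m_i$. The lower bound now follows from (i).

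For (v), let $s_0=\frac12\min(s_i,s_j)$. For $s\in\{s_i,s_j\}$, define
\begin{gather*}
h_s(r)=r^{-3}\int_0^r\varsigma^2(\chi_s-\chi_{s_0})(\varsigma)\,d\varsigma,\\
Z_s(x)=h_s(|x|)\big(n\otimes x+x\otimes n-(n\cdot x)I\big).
\end{gather*}
Then $\dv Z_s=(rh_s'+3h_s)n=(\chi_s-\chi_{s_0})n$. The function $h_s$ is bounded,
and $r^3h_s=-\int_r^\infty\varsigma^2\chi_s\,d\varsigma$ for $r\ge s_0$. Hence
$|Z_s|\le C\chi^\gamma(x/s)$ by \eqref{Pi}. The field
\[
S=Fl\,n\otimes n\int_0^1\chi_{s_0}(x-\xi_j-\varsigma ln)\,d\varsigma
-FZ_{s_i}(x-\xi_i)+FZ_{s_j}(x-\xi_j)
\]
has divergence $-Fn\big(\chi_{s_i}(x-\xi_i)-\chi_{s_j}(x-\xi_j)\big)$, and its
first term is nonnegative.
\end{proof}

\subsection{Transfer of mass}

For small $\eps>0$, fix $K=K(\eps)$ such that
\begin{equation}\label{K}
(a+b+c)^\gamma\le(1+\eps)a^\gamma+K(b^\gamma+c^\gamma)\qquad(a,b,c\ge0).
\end{equation}
The configuration below consists of $N$ disjoint balls, called stars, and at most
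one further ball, called the parcel. We write $\rho_{\rm s}$ for the total
density of the stars and $\rho_{\rm p}$ for that of the parcel. Let
$\bar R=\max_kR_k$.

\begin{prop}\label{transfer}
Let $m_*>0$ be sufficiently small. There are $c,C>0$ such that the following
holds for all small $\eps$ and large $L$. If $\delta\le\eps$ is small enough,
depending on $\eps$, and $m_*/\delta$ is an integer, then there is a
configuration on some interval $[0,T]$ with these properties.
\begin{enumerate}
\item[(a)] On $[0,1]$ there is no parcel, and the stars have masses $M_k$,
centers $X_k(t)$ and constant radii with $\Theta=1+4\eps$. On the last stage
there is no parcel, and the second star has mass $M_2+m_*$. At all times the
stars have radii at most $2\bar R$ and are at least $cL$ apart.
\item[(b)] There is a stress with
$S\ge\big((1+\eps)\rho_{\rm s}^\gamma+K\rho_{\rm p}^\gamma\big)I$.
\item[(c)] $\mathcal E(t)\le E_*+C(\eps+L^{-1})$ on $[0,T]$.
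\end{enumerate}
\end{prop}

\begin{proof}
After the stage $[0,1]$, we perform $m_*/\delta$ cycles and finish with a stage
of uniform motion. Each cycle moves the mass $\delta$ from star 1 to star 2.
Between cycles, every star has $\Theta=1+4\eps$ and $s'=0$. We denote the masses
and velocities at the start of a cycle by $\hat M_k,\hat v_k$, and assume
inductively that they lie in a small fixed neighborhood of $M_k,v_k$.

Choose $s_\delta\ge2\bar R$ with $\Theta(\delta,s_\delta)\ge2K$. A cycle has four
stages. Velocities and radii that are not mentioned in a stage stay constant. We
always use Lemma \ref{blocks}(i) for the self-gravity of a ball, and (ii) for
mutual gravity unless we say otherwise.

\smallskip
\emph{Stage 1. Inflation.} Regard star 1 as two concentric balls of equal
radius: a star of mass $\hat M_1-\delta$ and a parcel of mass $\delta$. Move the
radius of the star monotonically to the value with $\Theta=1+4\eps$, and that of
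the parcel to $s_\delta$. Use the same smooth interpolating function for both,
with zero derivative at the endpoints. The parcel is then never smaller than the
star.

For small $\delta$, the star has $1+3\eps\le\Theta\le1+5\eps$ throughout. By
Lemma \ref{blocks}(iii), the mutual stress of these two balls is at least
\[
c\,\delta^{1-\gamma}\rho_{\rm p}^\gamma I\ge2K\rho_{\rm p}^\gamma I.
\]
If the stage is long enough, the stresses from (iv) are bounded below by
$-(\eps\rho_{\rm s}^\gamma+K\rho_{\rm p}^\gamma)I$, by \eqref{Pi}. Thus (b)
holds. Lengthening the stage if necessary, we also have
$\sum m_i|(s_i^2)''|\le\delta$.

\smallskip
\emph{Stage 2. Launch.} Let $\xi_1,\xi_2$ be the centers of the two stars at the
start of this stage. Over a time $T_2$, accelerate the parcel uniformly from
$\hat v_1$ to $\hat v_2+\nu$, where $|\nu|\le\delta$ will be chosen below. Apply
the opposite force to star 1. The force is directed along the line of centers,
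is repulsive, and has size $F\le C\delta/T_2$.

The parcel now has $\Theta\ge2K$, and the stars have $\Theta=1+4\eps$. By Lemma
\ref{blocks}(v), we can fix $T_2$ so large that (b) holds for every
$|\nu|\le\delta$. At the end of the stage, the parcel has velocity $\nu$ and
position
\[
\xi^0=\xi_1-\xi_2+\frac{T_2}2(\hat v_1-\hat v_2+\nu)
\]
relative to star 2.

\smallskip
\emph{Stage 3. Landing.} For a large number $T_3$, choose
\[
\nu=-\frac{\xi_1-\xi_2+T_2(\hat v_1-\hat v_2)/2}{T_3+T_2/2}.
\]
Then $|\nu|\le\delta$ and $\xi^0=-T_3\nu$. Let the center of mass of the parcel
and star 2 move uniformly, and let their relative position be
\[
\xi^0\Big(1-\frac{t'}{2T_3}\Big)^2,\qquad 0\le t'\le2T_3,
\]
where $t'$ is the time since the start of the stage. The force is again
constant, central and repulsive, with $F\le\delta|\nu|/(2T_3)$. So (b) holds for
large $T_3$. At the end of the stage, the parcel and star 2 have the same center
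and the same velocity.

\smallskip
\emph{Stage 4. Deflation.} Reverse the procedure of Stage 1 with the parcel and
star 2. Their radii move slowly to the common value $s$ with
$\Theta(\hat M_2+\delta,s)=1+4\eps$, after which we regard them as one star. The
estimates of Stage 1 apply unchanged.

\smallskip
In one cycle, the masses and velocities of the stars change by at most
$C\delta$, with $C$ independent of $\eps$, $\delta$ and $L$. Their total change is
therefore at most $Cm_*$. For small $m_*$, this closes the induction. It also
keeps the center of star $k$ within $Cm_*t$ of $X_k(t)$, so \eqref{nocoll} gives
the separation in (a). The parcel may pass through a third star, but none of our
estimates requires it to be disjoint from the stars.

It remains to prove (c). Let
$\hat E=\sum_k(\hat M_k|\hat v_k|^2/2+e(\hat M_k))$. The launch raises the
translational kinetic energy by
$\frac12\delta|\hat v_1-\hat v_2|^2+O(\delta^2)$, and the landing does not raise
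it. Since $e'=-\phi$, the change of $\hat E$ over a cycle is at most
\[
\delta\Big(\frac12|\hat v_1-\hat v_2|^2+\phi(\hat M_1)-\phi(\hat M_2)\Big)
+C\delta^2.
\]
By \eqref{slow}, this is negative for small $m_*$. Hence $\hat E\le E_*$ at the
start of every cycle and on the last stage.

Within a cycle, the translational kinetic energy differs from its starting value
by $O(\delta)$, and the radial terms in $\mathcal E$ are $O(\delta)$. In Stages 2
and 3, $\sum m_i\xi_i\cdot\xi_i''=Fl$, where $l$ is the distance between the two
accelerated centers. This equals the kinetic energy of their relative motion,
which is $O(\delta)$. Finally,
$\|\rho_{\rm p}\|_{L^1\cap L^\gamma}\le C\delta$, each star has
$\Theta=1+O(\eps)$, and the stars are at least $cL$ apart. Thus
\[
\tilde H[\rho]=\sum_ke(\hat M_k)+O(\eps+\delta+L^{-1}).
\]
None of these constants depends on $\eps$, $\delta$ or $L$. We conclude that
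$\mathcal E\le\hat E+C(\eps+L^{-1})$, which proves (c).
\end{proof}

\subsection{End of the proof of Theorem \ref{thm2}}

Choose $m_*$ in Proposition \ref{transfer} so that
\[
2\sigma_*:=\min_{\mathcal I\subset\{1,\dots,N\}}
\Big|M_2+m_*-\sum_{k\in\mathcal I}M_k\Big|>0.
\]
Take the configuration of that proposition, with $\eps\le\sigma_*$, and call its
density $\hat\rho$. We add one very large ball, the atmosphere. It will make the
energy constant and the stress strictly positive.

For $s\ge1$, put
\[
A(t,s)=E_0-\mathcal E(t)
-\big(\tilde H[\hat\rho+\delta\chi_s]-\tilde H[\hat\rho]\big),\qquad
E_0=E_*+C_1(\eps+L^{-1}).
\]
The difference of the two values of $\tilde H$ is $O(\delta)$. By (c), we can fix
$C_1$, independent of $\eps$ and $L$, so that $A\ge\eps$. The function $A$ is
bounded, and it is continuous on each stage.

The atmosphere has mass $\delta$, center $0$ and radius $s(t)$, where
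\[
\frac{\kappa\delta}4(s^2)''=A(t,s),\qquad s(0)=s_*,\quad s'(0)=0.
\]
Peano's theorem, applied stage by stage, gives a $C^1$ solution on $[0,T]$. It
satisfies $s\ge s_*$ and $0\le s'\le2T\sup A/(\kappa\delta s_*)$. The enlarged
configuration has constant $\mathcal E=E_0$.

Take $s_*$ so large that the atmosphere contains the other balls and the support
of their stress, that $s'\le1$, and that
\[
\delta ss''=2A/\kappa-\delta(s')^2\ge\eps/\kappa.
\]
Let $\rho_{\rm a}=\delta\chi_s$. By \eqref{Pi}, the stress from Lemma
\ref{blocks}(iv) is at least $c\eps s^{-3}\chi^\gamma(x/s)I$. Since $\gamma>1$,
this is at least $2K\rho_{\rm a}^\gamma I$ after increasing $s_*$. The new
gravitational terms have nonnegative stresses by (i) and (ii). With
$\rho=\hat\rho+\rho_{\rm a}$, property (b) and \eqref{K} show that the total
stress satisfies
\[
S\ge(\rho^\gamma+K\rho_{\rm a}^\gamma)I.
\]
It vanishes outside $\{\rho_{\rm a}>0\}=\{\rho>0\}$. Lemma \ref{realize} now
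provides a velocity $u$. Choose $t_0\in(0,\eps)$ with
$E[\rho(t_0),u(t_0)]=E_0$. With $t_0$ as initial time, $(\rho,u)$ is a
finite-energy weak solution whose energy is constant almost everywhere. Such a
shift of the initial time is also used in \cite{CVY}.

We check that the data are close to the stars. By (a), the difference
$\rho(t_0)-\sum_k\bar\rho_k(\cdot-Lz_k)$ tends to zero in $L^1\cap L^\gamma$ as
$\eps\to0$, uniformly in $L$. Take $w\in C_c^\infty(\R^3)$ with $\nabla w=v_k$ on
$B(Lz_k,2R_k)$ and $|\nabla w|\le C$. Since $\dv(\rho u-V)=0$, at time $t_0$ we
have
\begin{align*}
\frac12\int\rho|u-\nabla w|^2
&=E_0-H[\rho]-\int V\cdot\nabla w+\frac12\int\rho|\nabla w|^2\\
&=E_0-E_*+O(\eps+L^{-1})=O(\eps+L^{-1}).
\end{align*}
Hence $d(\rho(t_0),u(t_0);Lz)\le\eps_0$ if $\eps$ is small and $L$ is large.

Finally, let $t_*$ be interior to the last stage. Let $B\subset B'$ be the balls
of radii $2\bar R$ and $4\bar R$ about the center of star 2. The mass of
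$\rho(t_*)$ in each of them is within $\delta$ of $M_2+m_*$. Given
$y\in\R^{3N}$, let $\mathcal I$ be the set of $k$ for which $B(y_k,R_k)$ meets
$B$. These balls lie in $B'$, so
\[
\int_B\sum_k\bar\rho_k(\cdot-y_k)\le\sum_{k\in\mathcal I}M_k
\le\int_{B'}\sum_k\bar\rho_k(\cdot-y_k).
\]
It follows that
\[
2\sigma_*\le\Big|M_2+m_*-\sum_{k\in\mathcal I}M_k\Big|
\le d(\rho(t_*),u(t_*);y)+\delta.
\]
Since $\delta\le\sigma_*$, translating time by $t_0$ gives Theorem \ref{thm2}.
\qed

\begin{thebibliography}{99}

\bibitem{AB} J.~F.~G. Auchmuty and R. Beals, Variational solutions of some
nonlinear free boundary problems, \emph{Arch. Ration. Mech. Anal.} \textbf{43}
(1971), 255--271.

\bibitem{Ch} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar
Structure}, University of Chicago Press, 1939.

\bibitem{CHLWW} G.-Q. Chen, F. Huang, T. Li, W. Wang and Y. Wang, Global
finite-energy solutions of the compressible Euler--Poisson equations for general
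pressure laws with spherical symmetry, arXiv:2305.12615.

\bibitem{CVY} R.~M. Chen, A.~F. Vasseur and C. Yu, Global ill-posedness for a
dense set of initial data to the isentropic system of gas dynamics,
\emph{Adv. Math.} \textbf{393} (2021), 108057; arXiv:2103.04905.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., On admissibility criteria for
weak solutions of the Euler equations, \emph{Arch. Ration. Mech. Anal.}
\textbf{195} (2010), 225--260.

\bibitem{De} J. Derezi\'nski, Asymptotic completeness of long-range $N$-body
quantum systems, \emph{Ann. of Math.} \textbf{138} (1993), 427--476.

\bibitem{Gr} G.~M. Graf, Asymptotic completeness for $N$-body short-range quantum
systems: a new proof, \emph{Comm. Math. Phys.} \textbf{132} (1990), 73--101.

\bibitem{IK} J.~H. Irving and J.~G. Kirkwood, The statistical mechanical theory
of transport processes. IV. The equations of hydrodynamics,
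\emph{J. Chem. Phys.} \textbf{18} (1950), 817--829.

\bibitem{Ja} J. Jang, Nonlinear instability theory of Lane--Emden stars,
\emph{Comm. Pure Appl. Math.} \textbf{67} (2014), 1418--1465.

\bibitem{KMR} J. Krieger, Y. Martel and P. Rapha\"el, Two-soliton solutions to
the three-dimensional gravitational Hartree equation,
\emph{Comm. Pure Appl. Math.} \textbf{62} (2009), 1501--1550.

\bibitem{LY} E.~H. Lieb and H.-T. Yau, The Chandrasekhar theory of stellar
collapse as the limit of quantum mechanics, \emph{Comm. Math. Phys.}
\textbf{112} (1987), 147--174.

\bibitem{LWZ} Z. Lin, Y. Wang and H. Zhu, Nonlinear stability of non-rotating
gaseous stars, arXiv:2305.07088.

\bibitem{LW} Z. Lin and X. Wu, On the nonlinear instability of nonrotating stars,
arXiv:2608.08335.

\bibitem{LZ} Z. Lin and C. Zeng, Separable Hamiltonian PDEs and turning point
principle for stability of gaseous stars, \emph{Comm. Pure Appl. Math.}
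\textbf{75} (2022), 2511--2572.

\bibitem{LS} T. Luo and J. Smoller, Nonlinear dynamical stability of Newtonian
rotating and non-rotating white dwarfs and rotating supermassive stars,
\emph{Comm. Math. Phys.} \textbf{284} (2008), 425--457.

\bibitem{MMT1} Y. Martel, F. Merle and T.-P. Tsai, Stability and asymptotic
stability in the energy space of the sum of $N$ solitons for subcritical gKdV
equations, \emph{Comm. Math. Phys.} \textbf{231} (2002), 347--373.

\bibitem{MMT2} Y. Martel, F. Merle and T.-P. Tsai, Stability in $H^1$ of the sum
of $K$ solitary waves for some nonlinear Schr\"odinger equations,
\emph{Duke Math. J.} \textbf{133} (2006), 405--466.

\bibitem{Mc} R.~J. McCann, Stable rotating binary stars and fluid in a tube,
\emph{Houston J. Math.} \textbf{32} (2006), 603--631.

\bibitem{MS} S. Miao and S. Shahshahani, On tidal energy in Newtonian two-body
motion, \emph{Camb. J. Math.} \textbf{7} (2019), 469--585.

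\bibitem{Pa} S. Parmeshwar, Global existence for the $N$ body Euler--Poisson
system, arXiv:1910.08600.

\bibitem{Re} G. Rein, Non-linear stability of gaseous stars,
\emph{Arch. Ration. Mech. Anal.} \textbf{168} (2003), 115--130.

\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid
dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{35}
(2018), 1209--1234.

\bibitem{Si} T.~C. Sideris, Global existence and asymptotic behavior of affine
motion of 3D ideal fluids surrounded by vacuum,
\emph{Arch. Ration. Mech. Anal.} \textbf{225} (2017), 141--176.

\bibitem{Wu} Y. Wu, Finite-time stability of two-soliton solutions of the Hartree
equation with elliptic trajectories, arXiv:2607.01806.

\end{thebibliography}

\end{document}
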